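# Partial differential equations integrable by ordinary ones

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which analytic systems of partial differential equations, of any order and in any number of variables, can be integrated by a finite chain of ordinary differential equations. This is possible exactly when the linearization of the system can be put in triangular form with ordinary differential operators on the diagonal. For second order equations in the plane with distinct characteristics, it follows that no such chain does more than the method of Darboux. For the Korteweg–de Vries, sine-Gordon and other dispersive equations, no such chain exists.

## Introduction

In the classical theory, a partial differential equation counts as integrated once it has been reduced to ordinary ones. The method of characteristics does this for one equation of the first order. Lie's theorem does it for systems whose general solution depends on one function of one variable, see [Lie], [Kruglikov]. The method of Darboux does it for a second order equation in the plane, provided that one family of characteristics has two independent invariants, see [Darboux], [Goursat].

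These are sufficient conditions. The converse problem is to describe all systems admitting such a reduction, and in particular to decide whether an equation that resists Darboux's method could yield to some other chain of ordinary equations.

The closest answer known to us is the Darboux–Goursat theorem ([Goursat], vol. II, § 181; see also [CI]). It concerns second order equations in the plane whose general solution is described by one Pfaffian system containing arbitrary functions of one variable and finitely many of their derivatives. For hyperbolic equations of this order, Darboux integrability was later identified with the termination of the Laplace sequences of the linearized equation, see [SZ], [AK], [JA]. The method has been extended to various classes of systems, see [Kaptsov], [AFV], [AF], [Agafonov]. Tsarev [Tsarev] proposed that in general the role of the Laplace sequences should be played by a generalized factorization of the linearization.

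We prove a necessary and sufficient condition of this kind for arbitrary systems (Theorem 1). The chains we allow may have any length, and may use auxiliary unknowns, changes of variables and arbitrary analytic right-hand sides. If some chain gives the general solution, then the Cauchy problem can be solved by a chain constructed directly from the linearization, which is an iterated method of Darboux. Theorem 2 makes the answer explicit for second order equations in the plane. Theorem 3 gives an obstruction that can be read off from any single solution.

The classical question has no standard formal statement, and ours is given in § 1. Like the classical theory, it excludes "partial quadratures", such as the formulae of Riemann and Poisson. Our criterion is not a decision procedure, since we do not bound the order of the triangular form.

The study of a nonlinear system through its module of differentials goes back to [Johnson]; compare the Jordan–Hölder theory of [CS]. The passage from contact forms to invariants in § 4.3 extends the second order arguments of [SZ], [AK], [JA]. The use of flows in § 3.2 is borrowed from the orbit theorem of [Sussmann].

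**On the notation.** Manifolds are complex and second countable, and solutions are holomorphic germs unless they are called formal. A differential field has characteristic zero and carries $n$ commuting derivations $D_1,\dots,D_n$.

## 1 Stating the problem

Consider a finite analytic system for $u=(u^1,\dots,u^q)$ as a function of $x\in\mathbf C^n$. We assume that it is in passive orthonomic form, with a ranking compatible with the order of derivatives, see [Riquier]. Every Cauchy–Kovalevskaya system is of this form.

Thus the derivatives $u^j_\alpha$ are divided into *parametric* ones $z_1,z_2,\dots$ and *principal* ones. Each principal derivative is a holomorphic function of $x$ and of parametric derivatives of no greater order. Let $E$ be the space with coordinates $(x,z)$, where finitely many coordinates range over a polydisc and the others over $\mathbf C$. Let $E_N$ be its projection to the coordinates of order at most $N$. Functions on $E$ always depend on finitely many coordinates. Each point of $E$ is the jet of a unique formal solution.

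**Proposition 1** (see [Riquier]). *If the coordinates $z_j$ of a point of $E$ are bounded, then the corresponding formal solution converges.* □

A subset of $E$ is *thin* if it lies in a countable union of sets $\{\varphi=0\}$, where $\varphi\not\equiv0$ is holomorphic on a connected open subset of some $E_N$. A family of solutions is *general* if its jets do not form a thin set. This is a form of Ampère's requirement that a general integral satisfy no additional differential equations.

Thin sets are null for a product of normalized Lebesgue measures on discs. So by Proposition 1 the family of all solutions is general, and remains so after removing a thin set.

**Definition.** A *scheme* consists of a manifold $P$, a holomorphic map $\pi=(\pi^x,\pi^u):P\to\mathbf C^n\times\mathbf C^q$, and finite sets $\Pi_1,\dots,\Pi_r$ of holomorphic 1-forms on $P$. It *produces* a solution $u$ if there are germs of submanifolds
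$$P=M_0\supset M_1\supset\dots\supset M_r$$
at a point of $P$ such that

a) the restriction of $\Pi_i$ to $M_{i-1}$ has constant rank and is completely integrable;

b) $M_i$ is the preimage of a submanifold of dimension at most $n-1$ in the local space of leaves of this restriction;

c) $\pi$ maps $M_r$ submersively onto the graph of $u$.

The system is *integrable by ordinary equations* if some scheme produces a general family of its solutions.

Each step is thus the integration of a system of total differential equations, with initial data depending on at most $n-1$ parameters. The bound is essential, since with $n$ parameters the graph of $u$ could itself serve as the initial data. We impose no condition on how the initial data are found.

**Example 1.** The method of characteristics is a scheme with $r=1$. Darboux's method is a scheme with $r=2$. Its first step imposes a relation between two invariants, and its second step integrates the characteristics of the resulting overdetermined system.

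**Example 2.** Let vector functions $w_1,\dots,w_r$ of $s\in\mathbf C^n$ be found successively from equations
$$X_iw_i=F_i. \tag{1}$$
Here $X_i$ is a nonvanishing vector field. Its coefficients and $F_i$ are given analytic functions of $s$, of $w_i$, and of finitely many derivatives of $w_1,\dots,w_{i-1}$. Let $x$ and $u$ be given functions of $s$ and of derivatives of all the $w_i$, with $s\mapsto x$ invertible.

This procedure is a scheme. Indeed, the derivatives of $w_i$ up to any order $k_i$ again satisfy a system of the form (1). Choose $k_1\gg\dots\gg k_r\gg0$, and take $s$ and these derivatives as coordinates on $P$. Let $\Pi_i$ be the Pfaffian form of the $i$-th system. Let $M_i$ be the graph of the first $i$ blocks, with the other coordinates left free.

Equations (1) include quadratures, Bäcklund transformations, and the introduction of an arbitrary function of $n-1$ independent known arguments.

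We shall use Cartan's retraction theorem. Let $V$ be a Pfaffian system of constant rank. Its *Cartan system* at a point is the smallest subspace $\Pi\supset V$ of the cotangent space $T^*$ such that $d\omega\in V\wedge T^*+\Lambda^2\Pi$ for all sections $\omega$ of $V$.

**Proposition 2** (see [BCG], Ch. II, § 2). *If the Cartan system of $V$ has constant rank, then it is completely integrable, and $V$ is locally the pull-back of a Pfaffian system on its space of leaves.* □

## 2 Main results

### 2.1 The linearization module

Let $F$ be a differential field. A *module* over $F$ means a left module over the ring of differential operators $F[D_1,\dots,D_n]$. This ring is Noetherian. A *direction* over $F$ is a nonzero operator $X=\sum a_iD_i$ with $a_i\in F$.

An element $\omega$ of a module is *$X$-finite* if $\omega,X\omega,X^2\omega,\dots$ span a finite-dimensional $F$-space. In other words, $\omega$ satisfies an ordinary differential equation along $X$. A module is $X$-finite if all its elements are.

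**Definition.** A module $M$ is *triangular* if it has a chain of submodules $0=M^0\subset M^1\subset\dots\subset M^r=M$ in which each $M^i/M^{i-1}$ is $X_i$-finite for some direction $X_i$.

Let $K_0$ be the field generated over $\mathbf Q$ by the $x_i$, the functions $u^j_\alpha$ on $E$, and all their partial derivatives with respect to $(x,z)$. It is countable. Let $K$ be its algebraic closure, with the total derivatives as the $D_i$.

Let $\Omega$ be the $K$-span of the $dx_i$ and $dz_j$, and put
$$\theta(f)=df-\sum_i D_if\,dx_i .$$
The space $C\subset\Omega$ of *contact forms* has the basis $\theta(z_j)$. The rule $D_i\theta(f)=\theta(D_if)$ makes it a module, generated by $\theta(u^1),\dots,\theta(u^q)$. The relations between these generators are the linearized equations. We have
$$d\theta(f)=\sum_i dx_i\wedge\theta(D_if). \tag{2}$$
Hence a direction $X$ acts on $C$ as the Lie derivative: $X\omega=L_X\omega=i_Xd\omega$.

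### 2.2 The criterion

**Theorem 1.** *The following conditions are equivalent.*

*(i) The system is integrable by ordinary equations.*

*(ii) The module $C$ is triangular.*

*(iii) There are directions $X_1,\dots,X_r$ over $K$, an analytic hypersurface $H$ in some $E_N$, and a scheme on a finite covering $P$ of $E_N\setminus H$, with the following properties. The scheme produces every solution whose jet is not in $H$. Moreover, $M_i$ can be taken to be the union of the leaves through the jets of the solution along any hypersurface transversal to $X_1,\dots,X_r$.*

For a noncharacteristic initial hypersurface, these jets are computed from the Cauchy data by differentiation and substitution. So (iii) solves the Cauchy problem.

**Corollary 1.** *If a scalar equation is integrable by ordinary equations, then its principal symbol is a product of linear forms over $K$.*

Indeed, a finitely generated $X$-finite module is generated by a finite-dimensional $X$-stable subspace. This gives a good filtration preserved by $X$, so the characteristic variety of the module lies in a hyperplane. Characteristic varieties do not depend on the good filtration, and that of an extension is the union of those of its factors, see [Björk]. Finally, the characteristic variety of $C$ is the zero set of the symbol. □

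### 2.3 Second order equations in the plane

Let $n=2$ and consider one equation of the second order for one function. Then $C$ is generated by $\theta=\theta(u)$ with a single relation $\ell\theta=0$. An *invariant* of a direction $X$ is a function $I$ on an open subset of some $E_N$ such that $XI=0$.

**Theorem 2.** *a) Suppose that the characteristic directions are distinct. Then the equation is integrable by ordinary equations if and only if one of them has two functionally independent invariants, that is, if and only if Darboux's method applies.*

*b) Suppose that they coincide, so that up to a factor $\ell=X^2+aX+bY+c$ with independent directions $X,Y$. Then the equation is integrable by ordinary equations if and only if $b=0$.*

The sufficiency in both parts is classical, see [Goursat].

### 2.4 The dispersion obstruction

Let $u$ be the formal solution with jet $p\in E$ over $x^0$, and let $L$ be the fraction field of $\mathbf C[[x-x^0]]$. The system linearized along $u$ defines a module $C_u$ over $L$, again with basis $\theta(z_j)$.

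If this linear system has constant coefficients, its *dispersion variety* is the set of $\xi\in\mathbf C^n$ for which it has a solution $a\,e^{\langle\xi,x\rangle}$ with $a\in\mathbf C^q\setminus0$.

**Theorem 3.** *Suppose that the system is integrable by ordinary equations. Then for every $p\in E$ the module $C_u$ is triangular over the algebraic closure of $L$. If the linearization along $u$ has constant coefficients, then its dispersion variety lies in a finite union of affine hyperplanes.*

**Corollary 2.** *None of the following equations is integrable by ordinary equations.*

| Name | Equation | Dispersion variety at $u=0$ |
|---|---|---|
| Burgers | $u_t=u_{xx}+uu_x$ | $\tau=\xi^2$ |
| Korteweg–de Vries | $u_t=u_{xxx}+uu_x$ | $\tau=\xi^3$ |
| sine-Gordon | $u_{xy}=\sin u$ | $\xi\eta=1$ |
| Tzitzéica | $u_{xy}=e^u-e^{-2u}$ | $\xi\eta=3$ |
| Kadomtsev–Petviashvili | $(u_t+uu_x+u_{xxx})_x=u_{yy}$ | $\tau\xi+\xi^4=\eta^2$ |

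Each of these varieties is an irreducible hypersurface of degree greater than one. □

## 3 Triangular modules

### 3.1 Finite elements

Triangularity passes to submodules and quotients, and is preserved by extension of the field.

**Lemma 1.** *The $X$-finite elements of a module $M$ form a submodule $M^X$, which does not change when $X$ is multiplied by a nonzero scalar.*

*Proof.* The set $M^X$ is the union of all finite-dimensional $X$-stable subspaces $V$. For such a $V$ the space $V+\sum D_iV$ is also finite-dimensional and $X$-stable, because $[X,D_i]$ is a linear combination of $D_1,\dots,D_n$. □

### 3.2 Descent

A scheme may use directions that depend on its auxiliary unknowns. The next proposition removes this dependence.

**Proposition 3.** *Let $F$ be an algebraically closed differential field and $M$ a finitely generated module over $F$. Suppose that for some differential extension $L$ of $F$ the module $M\otimes L$ has a nonzero element that is finite for a direction over $L$. Then $M$ has a nonzero element that is finite for a direction over $F$.*

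*Proof.* Choose an extension $L$, a nonzero submodule $N\subset M\otimes L$, and linearly independent directions $X_1,\dots,X_k$ over $L$ such that $N$ is $X_j$-finite for each $j$. Make the choice so that $k$ is as large as possible. By Lemma 1, $1\le k\le n$. Let $\Lambda$ be the $L$-span of the $X_j$.

*Step 1: $\Lambda$ is closed under commutators.* Let $X,Y$ be two of the $X_j$. Put $L'=L((t))$, with $D_it=0$, and $N'=N\otimes L'$.

If $V\subset N$ is finite-dimensional and $X$-stable, then $\exp(tX)$ is a bijection of $V\otimes L'=V((t))$. So $\exp(tX)$ is a bijection of $N'$, semilinear with respect to the automorphism $\exp(tX)$ of $L'$. It carries finite-dimensional $Y$-stable subspaces to finite-dimensional subspaces stable under the direction
$$Y_t=\exp(tX)\,Y\exp(-tX)=Y+t[X,Y]+\cdots .$$
Hence $N'$ is $Y_t$-finite. The maximality of $k$ gives $Y_t\in\Lambda\otimes L'$, and so $[X,Y]\in\Lambda$.

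*Step 2: $N$ is finite for every direction in $\Lambda$.* Let $\omega\in N$. The elements $X_1^{a_1}\cdots X_k^{a_k}\omega$ span a finite-dimensional space, as we see by using the finiteness for $X_k,\dots,X_1$ in turn. By Step 1, any product of elements of $\Lambda$ can be reordered into an $L$-linear combination of such monomials. So this space is $\Lambda$-stable.

*Step 3: $\Lambda$ is defined over $F$.* Suppose not. Since $F$ is algebraically closed, the tensor product over $F$ of countably many copies of $L$ is a differential domain. Let $L_\infty$ be its fraction field. Over it we obtain copies $N_j\subset M\otimes L_\infty$ of $N$ and copies $\Lambda_j$ of $\Lambda$. Some ratio of Plücker coordinates of $\Lambda$ is not in $F$, so the $\Lambda_j$ are pairwise distinct.

We show by induction that the sum of the $N_j$ is direct. If $N_j\cap(N_1\oplus\dots\oplus N_{j-1})\ne0$, then this intersection has a nonzero projection to some $N_l$ with $l<j$. The projection is a submodule that is finite for the directions in a basis of $\Lambda_j$ and in a basis of $\Lambda_l$. These include $k+1$ independent directions, contrary to the choice of $k$.

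Thus the sum is direct and infinite. This is impossible, because $M\otimes L_\infty$ is Noetherian.

*Step 4.* By Steps 2 and 3 there are a direction $X$ over $F$ and a nonzero finite-dimensional $X$-stable subspace $V\subset M\otimes L$. Let $W$ be the smallest $F$-subspace of $M$ with $V\subset W\otimes L$. It is nonzero and finite-dimensional.

For a linear form $\varphi$ on $M$ define the linear form
$$\varphi^X(m)=X(\varphi(m))-\varphi(Xm). \tag{3}$$
If $\varphi$ vanishes on $W$, then the $L$-linear extension of $\varphi^X$ vanishes on $V$. By minimality $\varphi^X$ vanishes on $W$, and therefore $\varphi(XW)=0$. Hence $XW\subset W$. □

**Corollary 3.** *Let $F$ and $M$ be as above. If $M\otimes L$ is triangular for some extension $L$, then $M$ is triangular. Moreover, its chain can be chosen so that*
$$M^i/M^{i-1}=(M/M^{i-1})^{X_i}. \tag{4}$$

Indeed, Proposition 3 applies to every nonzero quotient of $M$. So (4) defines a strictly increasing chain, which reaches $M$ because $M$ is Noetherian. □

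## 4 Proof of Theorem 1

By Proposition 1, (iii) implies (i). We prove that (i) implies (ii) in §§ 4.1–4.2, and that (ii) implies (iii) in §§ 4.3–4.4.

### 4.1 A lemma of Sard type

Consider countably many variables $v$, among which are the coordinates of a point $p\in E$. Consider also countably many equations $g_l(v)=0$, each holomorphic in finitely many of the variables.

**Lemma 2.** *There is a thin set $\Sigma\subset E$ with the following property. If $v$ is a solution with $p\notin\Sigma$, then arbitrary values $\dot x_i,\dot z_j$ extend to a solution $\dot v$ of all the linearized equations $dg_l|_v(\dot v)=0$.*

*Proof.* Fix $N$ and finitely many of the equations. Work in the space of the variables occurring in them or in $E_N$. Their common zeros at which their differentials are independent form a manifold $Z$.

The critical values of the projection $Z\to E_N$ form a thin set. Indeed, the critical set is a countable union of manifolds on each of which the projection has constant rank less than $\dim E_N$. Let $\Sigma$ be the union of these thin sets over all choices.

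Suppose that a nonzero combination of the $dx_i,dz_j$ lies in the span of the $dg_l|_v$. Then it lies in the span of finitely many independent ones, so $v$ is a critical point of one of our projections and $p\in\Sigma$.

For $p\notin\Sigma$ the two spans therefore meet only in zero. Any linear functional on the first extends to one that vanishes on the second. □

### 4.2 Linearization of a scheme

Let a scheme produce $u$, with base point $b\in P$ and $\pi^x(b)=x^0$. Choose functions $h_l$ near $b$, with independent differentials, such that $M_i=\{h_1=\dots=h_{k_i}=0\}$. Call the indices $k_{i-1}<l\le k_i$ the *$i$-th block*. By condition b), we can choose the functions of this block to be constant on the leaves of $\Pi_i$ in $M_{i-1}$.

Then there are germs of functions $a_{l\omega},c_{lj}$, of 1-forms $\eta_{lj}$, and of vector functions $e_l$ such that
$$dh_l=\sum_{\omega\in\Pi_i}a_{l\omega}\,\omega+\sum_{j\le k_{i-1}}(c_{lj}\,dh_j+h_j\eta_{lj})\qquad(l\text{ in the }i\text{-th block}), \tag{5}$$
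$$\pi^u-u\circ\pi^x=\sum_l e_lh_l . \tag{6}$$

Fix the numbers $k_i$ and a chart from a countable atlas of $P$. Take as variables the jet $p$ of $u$, the point $b$, and the Taylor coefficients at $b$ of all the germs just introduced. The condition $\pi^x(b)=x^0$ and the Taylor coefficients of (5), (6) form a system as in § 4.1. There are only countably many such systems.

Assume (i). We can then choose a produced solution $u$ whose jet $p$ avoids all the thin sets given by Lemma 2. Since $K_0$ is countable, we can also require that every nonzero element of $K_0$ be holomorphic and nonzero at $p$. Evaluation on $u$ embeds $K_0$ as a differential field in the fraction field $L$ of $\mathbf C[[x-x^0]]$. Over $\bar L$ the modules $C$ and $C_u$ become isomorphic. By Corollary 3, it suffices to prove that $C_u$ is triangular.

Let $\mathcal V$ be the space of solutions $\dot v$ of the linearized equations with $\dot x^0=0$. Each $\dot v$ gives a solution of (5), (6) in formal series over $\mathbf C[\varepsilon]/(\varepsilon^2)$, centred at $b+\varepsilon\dot b$. Re-expand these series at $b$, and write them as $h_l+\varepsilon\dot h_l$, and so on. The forms of $\Pi_i$ and the map $\pi$ have no variation. The solution $u$ becomes a formal solution $u+\varepsilon\dot u$.

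The space $\mathrm{Hom}_{\mathbf C}(\mathcal V,L)$ is a module over $L$, with $D_i$ differentiating the values. The formula
$$\theta(u^j_\alpha)\mapsto(\dot v\mapsto\partial^\alpha\dot u^j)$$
defines a homomorphism of $C_u$ into it.

This homomorphism is injective. Indeed, by Lemma 2 the parametric derivatives of $\dot u$ at $x^0$ can be prescribed arbitrarily. So for each $m$ there are $m$ elements of $\mathcal V$ on which $\theta(z_1),\dots,\theta(z_m)$ give a matrix of power series equal to the identity at $x^0$.

By condition c), choose a germ $s:(\mathbf C^n,x^0)\to(M_r,b)$ with $\pi(s(x))=(x,u(x))$. Let $A_i$ be the $L$-span of the functionals
$$\dot v\mapsto\bigl(Q(\dot h_l|_{M_{j-1}})\bigr)\circ s , \tag{7}$$
where $j\le i$, the index $l$ is in the $j$-th block, and $Q$ is a differential operator on $M_{j-1}$. By the chain rule, $0=A_0\subset A_1\subset\dots\subset A_r$ are submodules.

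The variation of (6), composed with $s$, gives $\dot u=-\sum(e_l\dot h_l)\circ s$. Hence $C_u\subset A_r$, and it remains to prove that $A_r$ is triangular.

Choose coordinates $(\sigma,\tau)$ on $M_{i-1}$ in which the leaves of $\Pi_i$ are $\sigma=\mathrm{const}$. Restrict the variation of (5) to $M_{i-1}$ and evaluate it on a coordinate field $\partial_\tau$. The forms $\omega$ and $dh_j$ vanish on this field, and $h_j=0$ on $M_{i-1}$. So, for $l$ in the $i$-th block,
$$\partial_\tau\dot h_l=\sum_{j\le k_{i-1}}\bigl(c_{lj}\,\partial_\tau\dot h_j+\eta_{lj}(\partial_\tau)\,\dot h_j\bigr)\quad\text{on }M_{i-1}. \tag{8}$$

By condition b), the map $\sigma\circ s$ takes values in a manifold of dimension at most $n-1$. Hence some direction $X_i$ over $L$ satisfies $X_i(\sigma\circ s)=0$. For any coordinate derivative $\partial^\beta$ on $M_{i-1}$ we then have
$$X_i\bigl((\partial^\beta\dot h_l)\circ s\bigr)=\sum_\nu X_i(\tau_\nu\circ s)\cdot(\partial^\beta\partial_{\tau_\nu}\dot h_l)\circ s .$$
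By (8), this functional belongs to $A_{i-1}$. Thus $A_i/A_{i-1}$ is spanned by elements annihilated by $X_i$, and is $X_i$-finite. This proves (ii). □

### 4.3 Construction of the Pfaffian systems

Assume (ii), and choose a chain $0=C^0\subset\dots\subset C^r=C$ satisfying (4).

Call a finite-dimensional subspace $V\subset C^i$ *admissible* if $V\cap C^{i-1}=0$ and $V+C^{i-1}$ is $X_i$-stable. Every finite-dimensional subspace of $C^i$ lies in $V+C^{i-1}$ for some admissible $V$.

For an admissible $V$ put $\bar\Omega=\Omega/(V+C^{i-1})$. For $\omega\in V$ let $\beta_\omega$ be the image of $d\omega$ in $\Lambda^2\bar\Omega$. It depends $K$-linearly on $\omega$. Let $\bar W$ be the span of all contractions $i_\varphi\beta_\omega$ with linear forms $\varphi$ on $\bar\Omega$. This is the smallest subspace such that $\Lambda^2\bar W$ contains all the $\beta_\omega$, and it is finite-dimensional.

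Lift $\bar W$ isomorphically to $W\subset\Omega$ and set $\Pi=V\oplus W$. Then $\Pi\cap C^{i-1}=0$. Regarding $\beta_\omega$ as an element of $\Lambda^2W$, we have
$$d\omega-\beta_\omega\in(V+C^{i-1})\wedge\Omega\qquad(\omega\in V). \tag{9}$$

**Lemma 3.** *For every $i$ and every admissible $V\subset C^i$:*

*a) the forms of $\Pi$ vanish on $X_i$;*

*b) $\Pi\cap C\subset C^i$;*

*c) $dC^i\subset C^i\wedge\Omega$.*

*Proof.* We use induction on $i$. Assertion c) is trivial for $i=0$. Write $X=X_i$.

a) Contact forms vanish on $X$, so $X$ defines a linear form on $\bar\Omega$. The contraction $i_X\beta_\omega$ is the image of $i_Xd\omega=X\omega$, which is zero by admissibility. By skew-symmetry, every $i_\varphi\beta_\omega$ vanishes on $X$.

b) The operator $L_X$ preserves $V+C^{i-1}$, and so acts on $\bar\Omega$. Write $X\omega=\omega'+\gamma$ with $\omega'\in V$ and $\gamma\in C^{i-1}$. Since $L_X$ commutes with $d$, assertion c) for $i-1$ gives $L_X\beta_\omega=\beta_{\omega'}$. With $\varphi^X$ defined as in (3), we obtain
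$$L_X(i_\varphi\beta_\omega)=i_{\varphi^X}\beta_\omega+i_\varphi\beta_{\omega'}\in\bar W .$$
So $\Pi+C^{i-1}$ is $L_X$-stable, and so is its intersection $(\Pi\cap C)+C^{i-1}$ with $C$. The image of $\Pi\cap C$ in $C/C^{i-1}$ is therefore finite-dimensional and $X$-stable. By (4), it lies in $C^i/C^{i-1}$.

c) By (2) and (9), $\beta_\omega\in\Lambda^2\Pi$ has zero image in $\Lambda^2(\Omega/C)$. Since $\Pi/(\Pi\cap C)$ embeds in $\Omega/C$, it follows that $\beta_\omega\in(\Pi\cap C)\wedge\Pi$. Now b) and (9) give $d\omega\in C^i\wedge\Omega$. The spaces $V+C^{i-1}$ exhaust $C^i$, which proves c). □

We now choose finite-dimensional spaces $T_i\subset C^i$ and admissible spaces $V_i\subset C^i$ by descending induction. Let $T_r$ be the span of $\theta(u^1),\dots,\theta(u^q)$. Given $T_i$, choose $V_i$ with $T_i\subset V_i+C^{i-1}$, and form $\Pi_i=V_i\oplus W_i$ as above. By (9), we can choose $T_{i-1}\subset C^{i-1}$ so large that
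$$T_i\subset V_i+T_{i-1},\qquad d\omega-\beta_\omega\in(V_i+T_{i-1})\wedge\Omega\quad(\omega\in V_i). \tag{10}$$
At the end, $T_0=0$.

Put $R_i=\sum_{j\le i}(\Pi_j\cap C)$. By Lemma 3b, $R_{i-1}\subset C^{i-1}$, and hence
$$\Pi_i\cap R_{i-1}=0. \tag{11}$$

Choose bases in all these spaces. The bases, the directions $X_i$ and the relations (10) involve finitely many coordinates and finitely many elements of $K$. These elements are holomorphic on a finite unramified covering $P$ of the complement of a hypersurface $H$ in some $E_N$.

Enlarge $H$ by the zeros of finitely many nonzero minors, so that the following hold at every point of $P$:

- the $X_i$ do not vanish;
- all the above spaces, and the images of the $\Pi_i$ in $\Omega/C$, have their generic dimensions;
- (11) holds;
- the contractions of the forms $\beta_\omega$, $\omega\in V_i$, span $W_i$.

Our scheme consists of $P$, the map $\pi=(x,u)$, and the bases of $\Pi_1,\dots,\Pi_r$.

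### 4.4 Solution of the Cauchy problem

Let $S\subset P$ be a lift of the $N$-jet of a solution, regarded as a germ at a point $b$. We construct submanifolds $M_i\supset S$ such that $T_i$ restricts to zero on $M_i$ and the conormal space of $M_i$ at $b$ is $R_i(b)$. Start with $M_0=P$.

Suppose that $M_{i-1}$ is constructed. By (11), the basis of $\Pi_i$ remains independent on $M_{i-1}$ near $b$. Since $T_{i-1}$ restricts to zero, (10) gives $d\omega\equiv\beta_\omega$ modulo $V_i$ on $M_{i-1}$. So the restriction of $\Pi_i$ is the Cartan system of the restriction of $V_i$.

By Proposition 2, this restriction is completely integrable. Moreover, $V_i$ is the pull-back of a system $\bar V_i$ under the projection $w$ of $M_{i-1}$ to the space of leaves.

The rank of $w$ on $S$ is constant, equal to $\dim\Pi_i/(\Pi_i\cap C)$. By Lemma 3a it is at most $n-1$. Hence $w(S)$ is a submanifold of dimension at most $n-1$. It is integral for $\bar V_i$, because contact forms vanish on $S$.

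Put $M_i=w^{-1}(w(S))$. Then $V_i$ restricts to zero on $M_i$, and by (10) so does $T_i$. The conormal space of $M_i$ in $M_{i-1}$ at $b$ consists of the forms of $\Pi_i$ vanishing on $T_bS$, that is, of $(\Pi_i\cap C)(b)$. This completes the induction.

On $M_r$ all the forms $du^j-\sum_iD_iu^j\,dx_i$ vanish, so $\pi$ has rank at most $n$ there. Since $M_r\supset S$, the rank is exactly $n$ near $b$. Thus $\pi$ maps $M_r$ submersively onto the graph of the solution.

Finally, $w$ is constant along $X_i$ on $S$. So $w(\Gamma)=w(S)$ for every hypersurface $\Gamma\subset S$ through $b$ transversal to $X_i$. This proves (iii). □

**Remark.** The components of $w$ are invariants of $X_i$ modulo the relations imposed at the earlier steps. Passing to $M_i$ imposes the relations that these invariants satisfy on the initial data. In this sense each step is an application of Darboux's method.

## 5 Proofs of Theorems 2 and 3

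### 5.1 Proof of Theorem 2

a) Let $X,Y$ be the characteristic directions. For the filtration by order, $\operatorname{gr}C=K[X,Y]/(XY)$. A noncharacteristic direction acts injectively on $\operatorname{gr}C$, and so has no nonzero finite elements in $C$.

Suppose that $C$ is triangular. Then it contains a nonzero finite-dimensional subspace $V$ stable under a characteristic direction, say $X$. Apply the construction of § 4.3 to $V$, with $C^0=0$. At generic points $\Pi$ is the Cartan system of $V$. By Proposition 2 and Lemma 3a, its first integrals are invariants of $X$.

If $\dim\Pi=1$, then $dV\subset V\wedge\Omega$. Then $V$ would be stable under every direction, which is impossible. So $X$ has at least two independent invariants.

Conversely, let $I_1,I_2$ be independent invariants of $X$. By Corollary 3, we may extend $K$ to the algebraic closure of the field of meromorphic functions over their domain. The span of $dI_1,dI_2$ is $L_X$-stable and vanishes on $X$. So it meets $C$ in a nonzero $X$-stable subspace, and $C^X\ne0$.

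The nonzero homogeneous ideal $\operatorname{gr}C^X$ of $K[X,Y]/(XY)$ contains a power of $X$ or of $Y$. That direction annihilates $\operatorname{gr}(C/C^X)$ in all large degrees. Hence it preserves all sufficiently high terms of the filtration of $C/C^X$, and $C/C^X$ is finite for it. So $C$ is triangular.

b) If $b=0$, then the generator $\theta$ is $X$-finite, and $C=C^X$ by Lemma 1.

If $b\ne0$, then $Y\theta=-b^{-1}(X^2+aX+c)\theta$. Since $[X,Y]$ is a combination of $X$ and $Y$, induction gives
$$YX^j\theta\equiv-b^{-1}X^{j+2}\theta\pmod{\theta,X\theta,\dots,X^{j+1}\theta}.$$
So the $X^j\theta$ span $C$. They form a basis, because $C$ is infinite-dimensional. Every direction strictly raises the degree of a nonzero element in this basis. Hence $C$ has no nonzero finite elements. □

### 5.2 Proof of Theorem 3

Choose a line $p_\varepsilon=(x^0,z+\varepsilon\zeta)$ through $p$ on which no nonzero element of the ring generated by the generators of $K_0$ vanishes identically. To do so, allow the base point to move as well, $p_\varepsilon=(x^0+\varepsilon y,z+\varepsilon\zeta)$, and choose $(y,\zeta)$ outside the zeros of the lowest homogeneous parts at $p$ of these countably many functions.

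Write the corresponding formal solutions as series in $x'=x-x^0-\varepsilon y$. Evaluation on them embeds $K_0$ in $L((\varepsilon))$, where $L$ is the fraction field of $\mathbf C[[x']]$ and $D_i=\partial/\partial x_i'$. Extend this to an embedding of $K$ in the field $F$ of Puiseux series in $\varepsilon$ over $\bar L$. The valuation ring $O$ of $F$ and its maximal ideal $\mathfrak m$ are stable under the $D_i$.

The coefficients of the linearized system are holomorphic at $p$. Hence $B=\bigoplus_jO\,\theta(z_j)\subset C\otimes F$ is stable under the $D_i$, and $B/\mathfrak mB=C_u\otimes\bar L$.

Take the chain $C^i$ given by Theorem 1. Put $B^i=B\cap(C^i\otimes F)$, and let $\bar B^i$ be its image in $B/\mathfrak mB$. Rescale $X_i$ so that its coefficients lie in $O$, but not all in $\mathfrak m$.

For $\omega\in B^i$ there is a nontrivial relation
$$\sum_j a_jX_i^j\omega\in C^{i-1}\otimes F.$$
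Rescale the $a_j$ in the same way. The sum then lies in $B^{i-1}$, and its reduction modulo $\mathfrak m$ is a nontrivial ordinary equation for the image of $\omega$ in $\bar B^i/\bar B^{i-1}$. So $C_u\otimes\bar L$ is triangular.

Now suppose that the linearization has constant coefficients. Then $C_u=M\otimes_{\mathbf C}L$, where $M$ is a finitely generated $\mathbf C[D_1,\dots,D_n]$-module whose support is the dispersion variety. Apply Corollary 3 to the field $\mathbf C$ with zero derivations. It shows that $M$ is triangular with constant directions $X_i$.

Each factor of its chain is finitely generated, and so is annihilated by a nonzero polynomial in $X_i$. The support of $M$ therefore lies in finitely many affine hyperplanes. □

## References

[Agafonov] S. I. Agafonov, Darboux integrability for diagonal systems of hydrodynamic type, arXiv:2105.14496.

[AF] I. M. Anderson, M. E. Fels, The Cauchy problem for Darboux integrable systems and non-linear d'Alembert formulas, *SIGMA* 9 (2013), 017.

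[AFV] I. M. Anderson, M. E. Fels, P. J. Vassiliou, Superposition formulas for exterior differential systems, *Adv. Math.* 221 (2009).

[AK] I. M. Anderson, N. Kamran, The variational bicomplex for hyperbolic second-order scalar partial differential equations in the plane, *Duke Math. J.* 87 (1997).

[BCG] R. L. Bryant, S. S. Chern, R. B. Gardner, H. L. Goldschmidt, P. A. Griffiths, *Exterior Differential Systems*, Springer, 1991.

[Björk] J.-E. Björk, *Rings of Differential Operators*, North-Holland, 1979.

[CI] J. N. Clelland, T. A. Ivey, Bäcklund transformations and Darboux integrability for nonlinear wave equations, arXiv:0707.4408.

[CS] P. J. Cassidy, M. F. Singer, A Jordan–Hölder theorem for differential algebraic groups, *J. Algebra* 328 (2011).

[Darboux] G. Darboux, Sur les équations aux dérivées partielles du second ordre, *Ann. Sci. École Norm. Sup.* 7 (1870), 163–173.

[Goursat] E. Goursat, *Leçons sur l'intégration des équations aux dérivées partielles du second ordre à deux variables indépendantes*, I, II, Hermann, 1896, 1898.

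[JA] M. Juráš, I. M. Anderson, Generalized Laplace invariants and the method of Darboux, *Duke Math. J.* 89 (1997).

[Johnson] J. Johnson, Kähler differentials and differential algebra, *Ann. of Math.* 89 (1969).

[Kaptsov] O. V. Kaptsov, Invariants of characteristics of some systems of partial differential equations, *Siberian Math. J.* 45 (2004), 475–487.

[Kruglikov] B. Kruglikov, Lie theorem via rank 2 distributions (integration of PDE of class ω = 1), *J. Nonlinear Math. Phys.* 19 (2012).

[Lie] S. Lie, Zur allgemeinen Theorie der partiellen Differentialgleichungen beliebiger Ordnung, *Leipziger Berichte* 47 (1895).

[Riquier] C. Riquier, *Les systèmes d'équations aux dérivées partielles*, Gauthier-Villars, 1910.

[Sussmann] H. J. Sussmann, Orbits of families of vector fields and integrability of distributions, *Trans. Amer. Math. Soc.* 180 (1973).

[SZ] V. V. Sokolov, A. V. Zhiber, On the Darboux integrable hyperbolic equations, *Phys. Lett. A* 208 (1995).

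[Tsarev] S. P. Tsarev, Factoring linear partial differential operators and the Darboux method for integrating nonlinear partial differential equations, *Theor. Math. Phys.* 122 (2000).
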